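\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\G}{{\mathrm{G}}}
\newcommand{\SU}{{\mathrm{SU}}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}

\numberwithin{equation}{section}

\begin{document}

\title[Hitchin and hypo flows on split-solvable Lie groups]{On the flatness of completed Hitchin and hypo flows on split-solvable Lie groups}
\author{Claude}
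\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Belgun, Cort\'es, Freibert and Goertsches: if a parallel $\SU(3)$-, $\G_2$- or $\Spin(7)$-structure is preserved by a proper cohomogeneity-one action of a split-solvable Lie group, then there are no singular orbits, and the metric is flat if it is complete. One argument treats all three geometries, and it removes the restrictions on the group which were imposed in the $\G_2$- and $\Spin(7)$-cases. Singular orbits are excluded because the structure group is simply connected, and flatness follows from the Riccati equation by induction on the dimension.
\end{abstract}

\maketitle

\section{Introduction}
The hypo flow \cite{CS} and the Hitchin flow \cite{Hitchin} turn suitable left-invariant structures on a Lie group $G$ of dimension $5$, $6$ or $7$ into a parallel $\SU(3)$-, $\G_2$- or $\Spin(7)$-structure on $G\times I$, where $I$ is an interval. The metrics obtained in this way are usually incomplete, and one asks whether they can be completed by attaching singular orbits.

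For the hypo flow on nilpotent groups, Conti \cite[Section 8]{Conti} deduced from a classification that only flat complete metrics arise. Belgun, Cort\'es, Freibert and Goertsches \cite[Theorem 5.2]{BCFG} proved the same for all split-solvable groups in the $\SU(3)$-case, and for split-solvable groups satisfying additional algebraic conditions in the $\G_2$- and $\Spin(7)$-cases. Theirs is the simplest proof known to us. It first rules out singular orbits by finding conserved quantities of the flow equations, separately for each geometry and, for $\Spin(7)$, with the help of the list of six-dimensional nilpotent Lie algebras \cite[Theorems 4.3--4.5]{BCFG}. It then obtains flatness from the Cheeger--Gromoll splitting theorem \cite{CG} and the theorem of Alekseevski\u{\i} and Kimel'fel'd \cite{AK} on homogeneous Ricci-flat spaces.

We keep these two steps, but each becomes a short direct argument which needs none of the tools just listed. In Section \ref{sec:singular} we observe that the stabilizer of a singular point would rotate one plane and fix its orthogonal complement. This gives a non-contractible loop in $\SO(n)$, which cannot lie in a simply connected structure group. In Section \ref{sec:flatness} the Riccati equation splits off a line, and the remaining factor satisfies the same hypotheses in one dimension less. The outcome, Theorem \ref{thm:flatness}, holds for \emph{every} split-solvable group and so contains all three parts of \cite[Theorem 5.2]{BCFG}. The examples on $\mathrm{SL}(2,\CC)$ in \cite[Section 6]{BCFG} are a separate matter and are not discussed here.

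Several ingredients have precedents. That singular orbits have codimension two and that stabilizer subalgebras are central was noted in \cite[Lemmas 3.1 and 3.2]{BCFG}; what we need of this is proved again below. Restricting stabilizers by embedding them into the structure group is a standard technique, see e.g.\ \cite{CleytonSwann}, \cite{MS}, \cite{PR}, and our topological obstruction is an elementary relative of the parity rule of Atiyah and Bott for involutions of spin manifolds \cite[Proposition 8.46]{AB}. The passage to $G\times\RR$ in Section \ref{sec:flatness} follows \cite[Proposition 5.1]{BCFG}, and the Riccati argument is the classical smooth case of the splitting theorem. Induction along ideals of codimension one was used by Milnor \cite{Milnor} to study the curvature of solvable groups.

\section{Special holonomy and proper actions}\label{sec:prelim}
This section fixes the terminology and collects the textbook facts that we use. Manifolds, and the Lie groups $G$ acting on them, are assumed to be connected.

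\begin{defn}
\begin{itemize}
\item Let $H\subseteq\SO(n)$ be a closed subgroup. An \emph{$H$-structure} on an $n$-dimensional manifold $M$ is a reduction of the frame bundle to $H$. Its frames are called \emph{adapted}, and we equip $M$ with the metric $g$ for which they are orthonormal. The structure is \emph{preserved} by an action if the action maps adapted frames to adapted frames. It is \emph{parallel} if the parallel transport of $g$ does so.
\item A Lie group $G$ with Lie algebra $\mfg$ is \emph{split-solvable} if it is solvable and $\ad_X$ has only real eigenvalues for every $X\in\mfg$.
\item An action on $M$ has \emph{cohomogeneity one} if the largest dimension of an orbit is $\dim M-1$. Orbits of smaller dimension are \emph{singular}.
\end{itemize}
\end{defn}

For $\SU(3)\subset\SO(6)$, $\G_2\subset\SO(7)$ and $\Spin(7)\subset\SO(8)$, this agrees with the description by differential forms in \cite{BCFG}. Only two properties of these groups matter here:
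\begin{enumerate}
\item[(i)] They are simply connected; see \cite{Bryant} for $\G_2$ and $\Spin(7)$.
\item[(ii)] The metric of a parallel $\SU(3)$-, $\G_2$- or $\Spin(7)$-structure is Ricci-flat; see \cite{Bonan} and \cite[Chapter 10]{Besse}.
\end{enumerate}

Now let $G$ act properly and isometrically on $M$. Then each stabilizer $G_p$ is compact, and the orbits of maximal dimension form a dense set. By the slice theorem, a neighbourhood of $G\cdot p$ is equivariantly diffeomorphic to $G\times_{G_p}B$, where $B$ is a ball around the origin in the normal space $\nu_p$ of the orbit. For these facts see \cite[Chapter 2]{DK}. They have the following well-known consequence.

\begin{lemma}\label{lem:sphere}
If the action has cohomogeneity one and $G\cdot p$ is singular, then the identity component $K$ of $G_p$ is transitive on the unit sphere of $\nu_p$.
\end{lemma}
\begin{proof}
The codimension of $G\cdot[e,v]$ in $G\times_{G_p}B$ equals that of $K\cdot v$ in $\nu_p$, and by density it is one for some $v\neq0$. Then $K\cdot v$ is open and closed in the sphere of radius $|v|$, which is connected because $\dim\nu_p\geq2$.
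\end{proof}

\section{Absence of singular orbits}\label{sec:singular}
The argument of this section takes place in a single tangent space. The structure need not be parallel and the metric need not be complete.

\begin{thm}\label{thm:singular}
Let $H\subset\SO(n)$ be a simply connected closed subgroup, and let $M$ carry an $H$-structure preserved by a proper cohomogeneity-one action of a split-solvable Lie group $G$. Then there are no singular orbits.
\end{thm}
\begin{proof}
Suppose that $G\cdot p$ is singular. Let $K$ be the identity component of $G_p$ and $\mfk$ its Lie algebra. We determine how $K$ acts on
\[
T_pM=T_p(G\cdot p)\oplus\nu_p .
\]
An element $X\in\mfk$ acts on $T_p(G\cdot p)\cong\mfg/\mfk$ by the endomorphism induced by $\ad_X$. This endomorphism is skew-symmetric and has only real eigenvalues, so it is zero. Thus $K$ fixes $T_p(G\cdot p)$ pointwise.

Being compact, connected and solvable, $K$ is a torus. By Lemma \ref{lem:sphere} it acts irreducibly on $\nu_p$, and real irreducible representations of a torus have dimension at most two. So $\nu_p$ is a plane, and $K$ acts on it through all of $\SO(\nu_p)$.

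In an adapted frame, the image of $K$ is therefore a conjugate of the standard subgroup $\SO(2)\subseteq\SO(n)$. It lies in $H$, because $K$ preserves the structure. But the loop $\SO(2)$ generates $\pi_1(\SO(n))\neq0$, whereas every loop in $H$ is contractible. This is a contradiction.
\end{proof}

The next two remarks are not needed for the main theorem.

\begin{rem}
Theorem \ref{thm:singular} is false for general solvable groups. The transformations
\[
(z_1,z_2,z_3)\longmapsto(e^{i\theta}z_1,\;e^{-i\theta}z_2+w_2,\;z_3+w_3),\qquad\theta\in\RR,\quad w_2,w_3\in\CC,
\]
form a five-dimensional solvable group which acts properly on $\CC^3$ and preserves the flat $\SU(3)$-structure. Its orbits are the level sets of $|z_1|$, and $\{z_1=0\}$ is singular.
\end{rem}

\begin{rem}
In Theorem \ref{thm:singular}, replace $G$ by an arbitrary Lie group of dimension $n-1$. Then it is still true that no stabilizer subalgebra $\mfk$ contains an element $X\neq0$ for which $\ad_X$ has only real eigenvalues.

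Indeed, the orbit in question would be singular. With $k=\dim K$ we would have $\dim\nu_p=k+1$, so $K$ would cover the sphere $S^k$ by Lemma \ref{lem:sphere}. As $K$ is compact, $\ad_X$ is skew-symmetric on $\mfk$ for some inner product, so $X$ is central in $\mfk$. If $k\geq2$, then $K\cong S^k$ is simply connected, hence semisimple, which is impossible. If $k=1$, then $\mfk=\RR X$, so $K$ fixes $T_p(G\cdot p)$ and rotates the plane $\nu_p$, and we reach the same contradiction as before.

This applies to central elements of $\mfg$ and, for solvable $G$, to elements of $[\mfg,\mfg]$. It thus also covers the statements of \cite[Theorems 4.3 and 4.4]{BCFG} about groups which are not split-solvable.
\end{rem}

\section{Flatness}\label{sec:flatness}
It remains to treat complete manifolds without singular orbits. The following proposition assumes neither special holonomy nor properness, which is what allows us to prove it by induction.

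\begin{prop}\label{prop:flatness}
Let $(M,g)$ be a complete Ricci-flat manifold of dimension $m+1$. Suppose that an $m$-dimensional solvable Lie group $G$ acts isometrically on $M$ and that all orbits have dimension $m$. Then $M$ is flat.
\end{prop}
\begin{proof}
The case $m=0$ is trivial. Let $m\geq1$, fix $p\in M$, and let $\gamma:\RR\to M$ be a unit speed geodesic with $\gamma(0)=p$ and $\dot\gamma(0)\perp G\cdot p$. The scalar product of $\dot\gamma$ with a Killing field is constant, so $\gamma$ is orthogonal to the orbits at all times. Hence
\[
f:G\times\RR\to M,\qquad f(a,t)=a\cdot\gamma(t),
\]
is a local diffeomorphism, and $f^*g=g_t+dt^2$ with left-invariant metrics $g_t$ on $G$. As $p$ is arbitrary, it is enough to show that $f^*g$ is flat.

Let $L_t$ be the shape operator of $G\times\{t\}$, that is, the $g_t$-symmetric endomorphism of $\mfg$ with $\dot g_t=2g_t(L_t\,\cdot,\cdot)$, and put $h(t)=\tr L_t$. The trace of the Riccati equation $\nabla_{\partial_t}L+L^2+R(\cdot,\partial_t)\partial_t=0$ reads
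\begin{equation}\label{eq:riccati}
\dot h+\tr(L_t^2)=-\Ric(\partial_t,\partial_t)=0.
\end{equation}
Since $h^2\leq m\tr(L_t^2)$, the function $u(t)=\exp\bigl(\frac1m\int_0^t h\bigr)$ satisfies
\[
\ddot u=\frac um\Bigl(\dot h+\frac{h^2}{m}\Bigr)\leq0.
\]
A positive concave function on $\RR$ is constant. So $h=0$, and \eqref{eq:riccati} gives $L_t=0$ for all $t$. Thus $f^*g$ is the product metric $g_0+dt^2$.

It follows that $(G,g_0)$ is Ricci-flat, and it is complete because it is homogeneous. As $\mfg$ is solvable, some hyperplane $\mfg'\subset\mfg$ contains $[\mfg,\mfg]$, and $\mfg'$ is then a solvable subalgebra. The corresponding connected Lie subgroup acts isometrically on $(G,g_0)$ by left translations, and all its orbits have dimension $m-1$. By induction $g_0$ is flat, and hence so is $f^*g$.
\end{proof}

We can now state and prove the main theorem.

\begin{thm}\label{thm:flatness}
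Let $(H,n)$ be one of $(\SU(3),6)$, $(\G_2,7)$ and $(\Spin(7),8)$. Let $M$ be a complete $n$-dimensional Riemannian manifold whose metric comes from a parallel $H$-structure. If this structure is preserved by a proper cohomogeneity-one action of an $(n-1)$-dimensional split-solvable Lie group, then the action has no singular orbits and $M$ is flat.
\end{thm}
\begin{proof}
The group $H$ is simply connected, so all orbits have dimension $n-1$ by Theorem \ref{thm:singular}. The metric is Ricci-flat, so it is flat by Proposition \ref{prop:flatness}.
\end{proof}

\begin{rem}
The same proof applies to $\SU(k)\subset\SO(2k)$ for $k\geq2$ and to $\Sp(k)\subset\SO(4k)$ for $k\geq1$, since these groups also have properties (i) and (ii) of Section \ref{sec:prelim}. In particular, it covers the $\SU(4)$-metrics produced by the left-invariant hypo flow of \cite{Freibert} on split-solvable groups.
\end{rem}

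\end{document}
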